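\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ah}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\qbinom}{\genfrac{[}{]}{0pt}{}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

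\begin{document}

\title[RR exact sequences in arbitrary rank]{Rogers-Ramanujan exact sequences in arbitrary rank and free flags in lattice vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawasetsu lifted the Rogers-Ramanujan recursion to an exact sequence of free representations over a free generalized vertex algebra with one generator. We treat any finite number of generators and any complex symmetric locality matrix. We construct a family of free subquotients of lattice modules, whose simplest members give the Rogers-Ramanujan exact sequences, and we determine when the finite analogues of these sequences are exact.

We then prove that the generalized vertex algebra of a non-degenerate rational lattice is filtered by finitely many kinds of free representations if and only if the lattice is positive definite. In that case the associated graded space is a finite sum of tensor products of a free representation for the lattice and the restricted dual of one for the dual lattice. This extends the character decomposition of Bershtein, Feigin and Litvinov to all ranks and lifts it to modules. As an application, we answer a question of Bouwknegt: a symmetric matrix with non-negative integer entries has a Durfee system if and only if it is positive semidefinite.
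\end{abstract}

\maketitle

\section{Introduction}

Fix a complex symmetric $n\times n$ matrix $G=(g_{ij})$. The Nahm sum
$$
F_G(z,q)=\sum_{r\in\NN^n}\frac{z^rq^{r\cdot Gr/2}}{(q)_{r_1}\cdots(q)_{r_n}}
$$
obeys one recursion for each index $i$:
\begin{equation}\label{rec}
F_G(z,q)=F_G(zq^{e_i},q)+z_iq^{g_{ii}/2}F_G(zq^{Ge_i},q).
\end{equation}
For $G=(2)$ this is the Rogers-Ramanujan (RR) recursion.

The series $F_G(zq^m,q)$ is the character of the {\em free representation} $\M(m)$ of the {\em free generalized vertex algebra} (GVA) $F(G)$. The algebra is generated by fields $b_1(z),\dots,b_n(z)$ with locality orders $-g_{ij}$. The module is generated by a vector on which $b_i(z)$ is divisible by $z^{m_i}$.

For $n=1$, K.~Kawasetsu \cite[Theorem 4]{K24} lifted \eqref{rec} to a short exact sequence of free representations. By iterating it, he filtered the modules of the lattice vertex algebra of $\sqrt p\,\ZZ$ by the $p$ modules $\M(0),\dots,\M(p-1)$. He thereby recovered the BFL character decomposition of \cite{BFL,Ke}; see \cite[Section 12]{K24}.

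In this paper, we extend these results to arbitrary rank and find the exact range in which such filtrations exist. The first step holds for every $G$. Lattice modules have bases indexed by $n$-tuples of partitions, and we show that certain sets of indices, called {\em boxes}, span free subquotients (Theorem~\ref{thmbox}). Cutting one box into two gives the RR exact sequences
\begin{equation}\label{rrintro}
0\ra\M(m+Ge_i)\ra\M(m)\ra\M(m+e_i)\ra0\qquad(m\in\CC^n,\ 1\le i\le n).
\end{equation}
Their finite analogues are not always exact, and we compute the defect (Proposition~\ref{propfin}).

The main difficulty lies in the next step. When \eqref{rrintro} is iterated in higher rank, an index $i$ must be chosen each time, and the shift by $Ge_i$ also moves the other coordinates of $m$. It is then unclear whether finitely many $m$ suffice. We instead attach a convex function to each basis vector and read off a box from its minimum point. This has two applications.

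\subsection{Applications to free flags and the BFL decomposition}
Let $G$ be the Gram matrix of a basis of a non-degenerate rational lattice $L$, with dual lattice $L^\circ$. Consider the lattice GVA $V=V_{L+L^\circ}$. Our main result is the following (Theorems~\ref{thmflag}, \ref{thmbimod} and \ref{thmconverse}).

{\em The $F(G)$-module $V$ has a flag whose factors are free representations from a finite list if and only if $G$ is positive definite. In that case $V$ has a filtration, compatible with $F(G)$ and $F(G^{-1})$, such that
\begin{equation}\label{grintro}
\gr V\simeq\bigoplus_{\sigma\in\Sigma}\M^\circ(s^\circ_\sigma)^\vee\otimes\M(s_\sigma).
\end{equation}}%
Here $\M^\circ(\cdot)^\vee$ is the restricted dual of a free representation of $F(G^{-1})$, and $\Sigma$ is an explicit finite set given by lattice points in parallelepipeds.

For integral $G$ the set $\Sigma$ has $\det(G+I)$ elements. If moreover $G-I$ is positive semidefinite, it can be chosen with $\det G$ elements, which is the least possible number. Taking characters, we obtain a BFL decomposition for every positive definite rational lattice (Corollary~\ref{corchar}). Even in rank one, \eqref{grintro} strengthens the corresponding isomorphism in \cite{K24}, which is one of bigraded vector spaces.

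\subsection{Applications to Durfee systems}
P.~Bouwknegt \cite{Bo} introduced {\em Durfee systems}, which are higher rank versions of the Durfee rectangle identities of G.~Andrews \cite{A}. He gave examples and showed that every Durfee system yields a character identity of BFL type. He asked which symmetric matrices $K$ with non-negative integer entries admit one, and suggested that $\det K\ge0$ suffices \cite[Section 6]{Bo}.

We show that a Durfee system exists if and only if $K$ is positive semidefinite (Theorem~\ref{thmdurfee}). The suggestion is therefore correct for $n\le2$ and false for $n=3$. He also asked about systems of length $\det K$. We show that they exist if and only if $K-I$ is positive semidefinite.

\subsection{Features}
Bases and characters of free (generalized) vertex algebras and lattice principal subspaces are known in all ranks \cite{R,MP,K15}. Sequences of the form \eqref{rrintro} go back to \cite{CLM}. They were obtained for root lattices in \cite{CalLM} and for Gram matrices with non-negative integer entries in \cite{PSW}. Our Proposition~\ref{propbasis} is a form of the functional model of \cite{SF}. A bilinear identity for specialized Nahm sums of the Cartan matrix of $E_8$ and its inverse appears in \cite{Y}.

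The optimality conditions in Section~\ref{secdis} and the arguments in the appendix use ideas from the linear complementarity problem \cite{CPS}. Parallelepipeds indexed by minors, similar to ours, occur in the tilings of \cite{DM}.

Two optimization problems are left open when $G-I$ is not positive semidefinite. We do not determine the least number of free representations in a flag, and we determine the least length of a Durfee system only up to a factor $2^n$.

\subsection{Organization}
Section~\ref{secfree} fixes conventions. Sections~\ref{secmod} and \ref{secfin} treat boxes and exact sequences. Section~\ref{secdis} contains the combinatorial dissection, which is applied to lattice GVAs in Section~\ref{secflag} and to Durfee systems in Section~\ref{secdurfee}. One lemma is proved in the appendix.

\subsection*{Notations}
We write $\NN=\ZZ_{\ge0}$ and $[n]=\{1,\dots,n\}$. The standard basis of $\ZZ^n$ is $(e_i)$, and $e_S=\sum_{i\in S}e_i$. The identity matrix is $I$. The principal submatrix of $A$ on $S$ is $A_S$, with $\det A_\emptyset=1$. Vectors indexed by a subset of $[n]$ are extended by zero. We set $z^r=\prod z_i^{r_i}$, $zq^m=(z_iq^{m_i})_i$ and $(x)_l=\prod_{j=0}^{l-1}(1-xq^j)$.

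The set of $n$-tuples $\lam=(\lam^1,\dots,\lam^n)$ of partitions is $\cP$. The parts of $\lam^i$ are $\lam^i_1\ge\lam^i_2\ge\cdots\ge0$, and we put $\lam^i_0=\infty$. The number of non-zero parts is $\ell(\lam^i)$, and $|\lam|$ is the sum of all parts. For $r\in\NN^n$, we obtain $\lam[r]$ by deleting the first $r_i$ parts of each $\lam^i$. Inclusion $\kappa\subset\lam$ means $\kappa^i_j\le\lam^i_j$ for all $i,j$, and $\kappa\cup\lam$ is the componentwise union of the parts.

\section{Free generalized vertex algebras}\label{secfree}

In this section, we collect the facts on GVAs that we need. Our conventions are those of \cite{BK}, summarized in \cite[Section 2]{K24}. The matrix $G$ is complex symmetric.

\subsection{Definitions}
Consider $\ZZ^n$-graded GVAs with phase $\eta_{r,r'}=e^{\pi\sqrt{-1}\,r\cdot Gr'}$, generated by elements $b_i$ of degree $e_i$, whose fields $b_i(z)=\sum_lb_i(l)z^{-l-1}$ satisfy
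\begin{equation}\label{loc}
(z_1-z_2)^{-g_{ij}}b_i(z_1)b_j(z_2)=(z_2-z_1)^{-g_{ij}}b_j(z_2)b_i(z_1).
\end{equation}
Binomials are expanded in their second variable. There is an initial such GVA \cite[Section 4]{K15}, denoted by $F(G)$.

By the Borcherds identity, \eqref{loc} holds on every $F(G)$-module. Since the $b_i$ generate $F(G)$, submodules and homomorphisms can be tested on the modes $b_i(l)$. Homomorphisms are allowed to shift the grading, which we call the {\em charge}.

For indices $i_1,\dots,i_N$ we put $r=e_{i_1}+\dots+e_{i_N}$ and
$$
B(z)=\prod_{a<c}(z_a-z_c)^{-g_{i_ai_c}}\;b_{i_1}(z_1)\cdots b_{i_N}(z_N).
$$
By \eqref{loc}, this is invariant under permutations of the pairs $(i_a,z_a)$.

\subsection{Lattice realization}
Let $\ah$ be a vector space with a non-degenerate symmetric form, containing linearly independent vectors $\beta_1,\dots,\beta_n$ with Gram matrix $G$. If $G$ is invertible, we take $\ah$ to be their span. Otherwise we take $\CC^{2n}$ with Gram matrix $\left(\begin{smallmatrix}G&I\\I&0\end{smallmatrix}\right)$. Put $\beta_r=\sum r_i\beta_i$ for $r\in\ZZ^n$, and let $L$ be the lattice of these vectors. For $\gamma\in\ah$ put $\bar\gamma=((\beta_i,\gamma))_i\in\CC^n$.

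The sum $V_\ah$ of the Fock modules with highest weight vectors $\ket\gamma$ $(\gamma\in\ah)$ is a GVA \cite{BK}, with
$$
Y(\ket\beta,z)=\exp\Bigl(\sum_{l>0}\frac{\beta(-l)}lz^l\Bigr)\exp\Bigl(-\sum_{l>0}\frac{\beta(l)}lz^{-l}\Bigr)e^\beta z^{\beta(0)},\qquad e^\beta\ket\gamma=\ket{\beta+\gamma}.
$$
It is an $F(G)$-module via $b_i\mapsto\ket{\beta_i}$. Define
$$
h_i(z)=\sum_{l\ge0}h_{i,l}z^l=\exp\Bigl(\sum_{l>0}\frac{\beta_i(-l)}lz^l\Bigr),\qquad
h_\lam=\prod_{i,j}h_{i,\lam^i_j},\qquad u(\gamma,\lam)=h_\lam\ket\gamma .
$$
The $h_{i,l}$ with $l>0$ are algebraically independent. So the vectors $u(\gamma,\lam)$ are linearly independent, and they form a basis of $V_\ah$ if $G$ is invertible. Moving annihilation operators to the right gives
\begin{equation}\label{wick}
B(z)u(\gamma,\kappa)=\prod_az_a^{\bar\gamma_{i_a}}h_{i_a}(z_a)\cdot\tau(h_\kappa)\,\ket{\gamma+\beta_r}.
\end{equation}
Here $\tau$ is the algebra homomorphism sending $h_j(z_0)$ to $h_j(z_0)\prod_a(1-z_0/z_a)^{g_{i_aj}}$. Thus $\tau(h_\kappa)-h_\kappa$ is a combination of the $h_{\kappa'}$ with $\kappa'\subsetneq\kappa$, with coefficients polynomial in the $z_a^{-1}$.

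\section{Free representations and RR exact sequences}\label{secmod}

In this section, we construct free subquotients of $V_\ah$ and deduce \eqref{rrintro}.

\subsection{Free representations}
Let $m\in\CC^n$. A homogeneous vector $v$ of an $F(G)$-module $M$ {\em has order $-m$} if $b_i(z)v\in z^{m_i}M[[z]]$ for all $i$. The {\em free representation} $\M(m)$ is the universal module generated by such a vector $v_m$.

Let $v$ have order $-m$. The exponents of $z_N$ in $B(z)v$ lie in $m_{i_N}+\NN$, and by symmetry the analogous statement holds for each variable. Hence
\begin{equation}\label{defP}
B(z)v=\sum_{l_1,\dots,l_N\ge0}z_1^{m_{i_1}+l_1}\cdots z_N^{m_{i_N}+l_N}P_{r,\nu}(v).
\end{equation}
The coefficient depends only on $r$ and on the tuple $\nu\in\cP$ in which $\nu^i$ consists of the $l_a$ with $i_a=i$.

\begin{proposition}\label{propbasis}
The module $\M(m)$ exists and has the basis $P_{r,\nu}(v_m)$, where $r\in\NN^n$ and $\ell(\nu^i)\le r_i$ for all $i$. If $\bar\gamma=m$, it is isomorphic to the submodule of $V_\ah$ generated by $\ket\gamma$.
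\end{proposition}

\begin{proof}
Multiply \eqref{defP} by the homogeneous series $\prod_{a<c}(z_a-z_c)^{g_{i_ai_c}}$. This writes each monomial in the modes, applied to $v$, as a finite combination of the $P_{r,\nu}(v)$, with coefficients independent of $v$.

For $v=\ket\gamma$, formula \eqref{wick} gives $P_{r,\nu}(v)=u(\gamma+\beta_r,\nu)$. These vectors therefore form a basis of the submodule generated by $\ket\gamma$. For any $v$ of order $-m$, the linear map $u(\gamma+\beta_r,\nu)\mapsto P_{r,\nu}(v)$ sends each monomial applied to $\ket\gamma$ to the same monomial applied to $v$. It is thus a homomorphism, which proves universality.
\end{proof}

We give $P_{r,\nu}(v_m)$ the charge $r$ and the weight $r\cdot Gr/2+m\cdot r+|\nu|$. The character of $\M(m)$ is then $F_G(zq^m,q)$. Note that $\M(m)$ determines $m$: the vector $v_m$ spans the lowest charge component, and $b_i(z)v_m$ starts with $z^{m_i}$.

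\subsection{Boxes}
Define a partial order on $\ah\times\cP$ by
$$
(\gamma+\beta_r,\mu)\preceq(\gamma,\lam)\quad\text{if }r\in\NN^n\text{ and }\mu[r]\subset\lam .
$$
A {\em lower set} is a subset which contains everything below any of its elements. For $D\subset\ah\times\cP$, let $U(D)$ be the span of the $u(\gamma,\lam)$ with $(\gamma,\lam)\in D$.

Let $(\gamma,\kappa)\in\ah\times\cP$ and $c\in\NN^n$ with $c_i\ge\kappa^i_1$ for all $i$. The associated {\em box} is
$$
\cB(\gamma,\kappa,c)=\{(\gamma+\beta_r,\lam)\mid r\in\NN^n,\ \lam[r]=\kappa,\ \lam^i_{r_i}\ge c_i\text{ for all }i\}.
$$

\begin{theorem}\label{thmbox}
Let $G$ be any complex symmetric matrix.
\begin{enumerate}
\item[(a)] If $D$ is a lower set, then $U(D)$ is an $F(G)$-submodule of $V_\ah$.
\item[(b)] If $D'\subset D$ are lower sets with $D\setminus D'=\cB(\gamma,\kappa,c)$, then there is an isomorphism $\M(\bar\gamma+c)\simeq U(D)/U(D')$ sending $v_{\bar\gamma+c}$ to $[u(\gamma,\kappa)]$.
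\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{wick}, the coefficients of $B(z)u(\gamma,\kappa)$ are combinations of vectors $u(\gamma+\beta_r,\nu\cup\kappa')$ with $\ell(\nu^i)\le r_i$ and $\kappa'\subset\kappa$. We have $(\nu\cup\kappa')[r]\subset\kappa'\subset\kappa$, so all these indices are below $(\gamma,\kappa)$. The case $N=1$ proves (a).

In the situation of (b), all these indices lie in $D$. Such an index lies in the box if and only if $\kappa'=\kappa$ and $\nu^i_{r_i}\ge c_i$ for all $i$. Indeed, $(\nu\cup\kappa')[r]=\kappa$ forces $\kappa'=\kappa$, and the deleted parts are then those of $\nu$. The converse holds since $c_i\ge\kappa^i_1$. Modulo $U(D')$ we therefore have
$$
B(z)u(\gamma,\kappa)\equiv\prod_a\Bigl(\sum_{l\ge c_{i_a}}z_a^{\bar\gamma_{i_a}+l}h_{i_a,l}\Bigr)h_\kappa\ket{\gamma+\beta_r}.
$$
For $N=1$, this says that $v=[u(\gamma,\kappa)]$ has order $-(\bar\gamma+c)$. In general it gives $P_{r,\nu}(v)=[u(\gamma+\beta_r,\tilde\nu\cup\kappa)]$, where $\tilde\nu^i$ is obtained by adding $c_i$ to the first $r_i$ parts of $\nu^i$. These indices run through the box exactly once. So $\M(\bar\gamma+c)\ra U(D)/U(D')$ maps a basis bijectively to a basis.
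\end{proof}

\subsection{The RR exact sequences}

\begin{corollary}\label{corrr}
For every complex symmetric $G$, every $m\in\CC^n$ and every $i$, the sequence
$$
0\ra\M(m+Ge_i)\xrightarrow\iota\M(m)\xrightarrow\pi\M(m+e_i)\ra0
$$
is exact, where $\iota(v_{m+Ge_i})=b_i(-m_i-1)v_m$ and $\pi(v_m)=v_{m+e_i}$.
\end{corollary}

\begin{proof}
Choose $\gamma$ with $\bar\gamma=m$. The boxes $D=\cB(\gamma,\emptyset,0)$ and $D'=\cB(\gamma+\beta_i,\emptyset,0)$ are lower sets, and they span $\M(m)$ and $\M(m+Ge_i)$. The set $D'$ consists of the $(\gamma+\beta_r,\lam)\in D$ with $\lam^i_{r_i}=0$. Hence $D\setminus D'=\cB(\gamma,\emptyset,e_i)$, and Theorem~\ref{thmbox} applies. Finally, $\ket{\gamma+\beta_i}=b_i(-m_i-1)\ket\gamma$.
\end{proof}

The characters of the three terms give \eqref{rec}. The case $n=1$ is \cite[Theorem 4]{K24}.

\section{Finite RR exact sequences}\label{secfin}

In this section, $G$, $m$ and $k\in\ZZ^n$ are integral. For a module $M$, consider the graded vector space
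$$
C_k(M)=M\Big/\sum_j\sum_{l\ge0}b_j(-k_j-l)M.
$$
For $G=(p)$ with $p>0$, the spaces $C_k(\M(m))$ are the finite-dimensional free representations of \cite{K24}. Put $N_j(m,r)=k_j-2-m_j-(Gr)_j+g_{jj}$.

\begin{proposition}\label{propfin}
The sequence
$$
C_k(\M(m+Ge_i))\ra C_k(\M(m))\ra C_k(\M(m+e_i))\ra0
$$
is exact. The kernel of the first map has a basis formed by the classes of the $P_{r,\nu}(v_{m+Ge_i})$ such that
$$
r_i=0,\qquad(Gr)_i>k_i-m_i-2,\qquad\nu^j_1\le N_j(m,r+e_i)\ \text{ whenever }r_j>0 .
$$
\end{proposition}

\begin{proof}
The functor $C_k$ is right exact, which gives the first claim.

By \eqref{defP}, a linear form $\varphi$ of finite support on the charge $r$ part of $\M(m)$ corresponds to the polynomial $p(z)=\prod_az_a^{-m_{i_a}}\varphi(B(z)v_m)$. This is an arbitrary polynomial symmetric in the variables of each index. Suppose $r_j>0$ and take $i_1=j$. The series $\varphi(b_j(z_1)b_{i_2}(z_2)\cdots v_m)$ has top degree $m_j+(Gr)_j-g_{jj}+\deg_{z_1}p$ in $z_1$. The form $\varphi$ kills the images of all $b_j(-k_j-l)$ exactly when this degree is at most $k_j-2$.

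It follows that $C_k(\M(m))$ has a basis formed by the classes of the $P_{r,\nu}(v_m)$ with $\nu^j_1\le N_j(m,r)$ whenever $r_j>0$, and that the other classes vanish. Now $\iota P_{r,\nu}(v_{m+Ge_i})=P_{r+e_i,\nu}(v_m)$ and $N_j(m+Ge_i,r)=N_j(m,r+e_i)$. So a basis vector and its image are subject to the same conditions unless $r_i=0$. In that case the image is subject to the additional condition $0\le N_i(m,r+e_i)=k_i-m_i-2-(Gr)_i$.
\end{proof}

If $g_{ij}\le0$ for all $j\ne i$, the sequence is thus short exact if and only if $k_i\ge m_i+2$. This covers rank one, where it gives \cite[Proposition 5]{K24}, and all simply laced Cartan matrices. The inequality is not sufficient in general. For $G=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, $m=0$, $k=(2,3)$ and $i=1$, the kernel contains a vector with $r=e_2$.

\section{Dissection of multipartitions}\label{secdis}

In this section, $G$ is rational, and we fix $\eps\in\{0,1\}$ such that
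$$
A=G-\eps I
$$
is positive semidefinite. Put $\Gamma=\ZZ^n+G\ZZ^n$. We also fix $\xi\in\RR^n$ such that $1,\xi_1,\dots,\xi_n$ are linearly independent over $\QQ$. Then $\xi$ lies in no proper affine subspace defined over $\QQ$, and we say that $\xi$ is {\em generic}.

\subsection{Sectors}
A {\em sector} is a pair $\sigma=(S,s)$ with $S\subset[n]$ and $s\in\Gamma$ such that
\begin{equation}\label{sector}
s=\xi+\eps e_S+A\delta+\theta\quad\text{for some }\delta\in(0,1)^S,\ \theta\in(0,1)^{[n]\setminus S}.
\end{equation}
We denote the set of sectors by $\Sigma$. To each sector we attach the vector
$$
t=s-(1-\eps)e_{[n]\setminus S}.
$$

The vectors $Ae_i$ $(i\in S)$ and $e_j$ $(j\notin S)$ lie in $\Gamma$ and have determinant $\det A_S$. If it vanishes, genericity rules out \eqref{sector}. Otherwise $\delta$ and $\theta$ are unique, and $s$ ranges over the points of $\Gamma$ in an open parallelepiped. Its boundary avoids $\Gamma$, by genericity again. Hence
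\begin{equation}\label{count}
|\Sigma|=[\Gamma:\ZZ^n]\sum_S\det A_S=[\Gamma:\ZZ^n]\det(A+I).
\end{equation}
Since $\theta\in[0,1)^n$, a sector is determined by $\delta$ and the class of $s$ modulo $\ZZ^n$.

\subsection{Positions}
We say that $(w,\lam)\in\Gamma\times\cP$ has {\em position} $(\sigma,r)\in\Sigma\times\NN^n$ if $c=s-w+Gr$ lies in $\ZZ^n$ and
\begin{equation}\label{position}
\lam^i_{r_i+1}=c_i\quad(i\in S),\qquad
\lam^j_{r_j}\ge c_j\ \text{ and }\ \lam^j_{r_j+1}\le c_j-1+\eps\quad(j\notin S).
\end{equation}
For $y\in\RR_{\ge0}^n$ define
$$
f_{w,\lam}(y)=\frac12y\cdot Ay+(\xi-w)\cdot y+\sum_i\psi_i(y_i),\qquad
\psi_i(y_i)=\int_0^{y_i}\bigl(\eps\lceil x\rceil-\lam^i_{\lceil x\rceil}\bigr)dx .
$$
Each $\psi_i$ is piecewise linear with non-decreasing integer slopes, so $f_{w,\lam}$ is convex.

\begin{proposition}\label{propdis}
Suppose that $f_{w,\lam}$ attains its infimum. Then $(w,\lam)$ has exactly one position $(\sigma,r)$, and $r+\delta$ is the unique minimum point of $f_{w,\lam}$.
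\end{proposition}

\begin{proof}
Write $y=r+\delta$ with $r=\lfloor y\rfloor$. Let $S$ be the support of $\delta$, and put $\eta=Ay+\xi-w$. By convexity, $y$ is a minimum point if and only if $-\eta_i$ is a subgradient of $\psi_i$ at $y_i$ for every $i$. This means
\begin{equation}\label{kkt}
\begin{gathered}
\eta_i=\lam^i_{r_i+1}-\eps(r_i+1)\qquad(i\in S),\\
\lam^j_{r_j+1}-\eps(r_j+1)\le\eta_j\le\lam^j_{r_j}-\eps r_j\qquad(j\notin S).
\end{gathered}
\end{equation}

Let $y$ be a minimum point. We have $\xi=w-Ay+\eta$, where $y_j\in\ZZ$ for $j\notin S$ and $\eta_i\in\ZZ$ for $i\in S$. So $\xi$ lies in a rational translate of the span of the $Ae_i$ $(i\in S)$ and the $e_j$ $(j\notin S)$. By genericity, $A_S$ is invertible, hence positive definite. Moreover, no $\eta_j$ with $j\notin S$ is an integer, since otherwise $e_j$ could be omitted from the span.

For any $y'$, the difference $f_{w,\lam}(y')-f_{w,\lam}(y)$ equals
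$$
\frac12(y'-y)\cdot A(y'-y)+\sum_i\bigl(\psi_i(y'_i)-\psi_i(y_i)+\eta_i(y'_i-y_i)\bigr),
$$
and every term is non-negative. For $j\notin S$, the number $-\eta_j$ is not a slope of $\psi_j$, so the $j$-th term vanishes only if $y'_j=y_j$. As $A_S$ is positive definite, $y$ is the only minimum point.

Put $\theta=\lceil\eta\rceil-\eta$ and
\begin{equation}\label{ceta}
c=\eta+\theta+\eps r+\eps e_S\in\ZZ^n .
\end{equation}
Then $s=w-Gr+c$ satisfies \eqref{sector}, and \eqref{kkt} turns into \eqref{position}. So a position exists.

Conversely, let $(\sigma,r)$ be a position and put $y=r+\delta$. Then \eqref{sector} gives \eqref{ceta}, and \eqref{position} gives \eqref{kkt}. Thus $y$ is the minimum point. It determines $r$, $\delta$ and the class of $s$ modulo $\ZZ^n$, and hence the position.
\end{proof}

\section{Free flags and the BFL decomposition}\label{secflag}

In this section, $G$ is rational and invertible. We identify $\gamma\in\ah$ with $w=\bar\gamma$. Then $\beta_i$ becomes $Ge_i$, the dual basis vector $\varpi_i$ becomes $e_i$, and $L+L^\circ$ becomes $\Gamma$. We put $\|w\|^2=w\cdot G^{-1}w$.

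The lattice GVA $V=V_{L+L^\circ}$ has the basis $u(w,\lam)$ with $(w,\lam)\in\Gamma\times\cP$. It is bigraded by the charge $w$ and the conformal weight $\|w\|^2/2+|\lam|$. A {\em free flag} in $V$ is a chain $0=V_0\subset V_1\subset\cdots$ of bigraded $F(G)$-submodules with union $V$, such that every factor $V_j/V_{j-1}$ is a free representation.

Except in Section~\ref{subsecconv}, we assume that $G$ is positive definite and use the notation of Section~\ref{secdis}. The choice $\eps=0$ is always allowed.

\subsection{The height function}
Put $\zeta=\xi+\frac\eps2e_{[n]}$ and
$$
\deg u(w,\lam)=\tfrac12\|w-\zeta\|^2+|\lam|,\qquad E_{w,\lam}(y)=\deg u(w,\lam)+f_{w,\lam}(y).
$$
Write $\{y\}$ for the fractional part of a real number $y$. Since $2\int_0^y\lceil x\rceil dx=y^2+y+\{y\}(1-\{y\})$, we have
\begin{equation}\label{energy}
E_{w,\lam}(y)=\frac12\|w-Gy-\zeta\|^2+\sum_i\Bigl(\int_{y_i}^\infty\lam^i_{\lceil x\rceil}dx+\frac\eps2\{y_i\}(1-\{y_i\})\Bigr).
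\end{equation}
This tends to infinity with $y$, so Proposition~\ref{propdis} applies to every $(w,\lam)$. We define the {\em height}
$$
\Phi(w,\lam)=\min_yE_{w,\lam}(y).
$$

A {\em generator of type $\sigma$} is a pair $(w,\kappa)$ with position $(\sigma,0)$. Explicitly, this means
\begin{equation}\label{generator}
t-w\in\NN^n,\qquad\kappa^i_1=t_i-w_i\quad(i\in S),\qquad\kappa^j_1\le t_j-w_j\quad(j\notin S).
\end{equation}
Its {\em box} is $\cB(w,\kappa,s-w)$. Put $\rho_\sigma=\frac12\delta\cdot A\delta$.

\begin{lemma}\label{lemheight}
\leavevmode
\begin{enumerate}
\item[(a)] The boxes of the generators form a partition of $\Gamma\times\cP$, and $\Phi$ is constant on each of them.
\item[(b)] If $(w',\mu)\preceq(w,\lam)$, then $\Phi(w',\mu)\le\Phi(w,\lam)$. Equality holds only if the two pairs lie in the same box.
\item[(c)] Let $\sigma\in\Sigma$. Suppose that $w\in t+\ZZ^n$ and $\lam^i_1\ge t_i-w_i$ for all $i\in S$. Then $\Phi(w,\lam)\le\deg u(w,\lam)-\rho_\sigma$, with equality if and only if $(w,\lam)$ is a generator of type $\sigma$.
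\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{position}, the pair $(w+Gr,\lam)$ has position $(\sigma,r)$ if and only if $(w,\lam[r])$ is a generator of type $\sigma$ whose box contains that pair. So Proposition~\ref{propdis} gives the partition. In this situation \eqref{energy} gives $E_{w+Gr,\lam}(r+\delta)=E_{w,\lam[r]}(\delta)$, and these are the two minimum values.

(b) Write $w'=w+Gr'$ with $\mu[r']\subset\lam$. Let $y=r+\delta$ be the minimum point for $(w,\lam)$. By \eqref{energy},
$$
\Phi(w',\mu)\le E_{w',\mu}(y+r')\le E_{w,\lam}(y)=\Phi(w,\lam).
$$
Suppose that equality holds. Then $y+r'$ is the minimum point for $(w',\mu)$. The integrals in \eqref{energy} agree, so $\mu[r+r']=\lam[r]$. Both pairs thus lie in the box of the generator $(w-Gr,\lam[r])$.

(c) For $i\in S$ we have $t_i=s_i=\xi_i+\eps+(A\delta)_i$. Hence
$$
f_{w,\lam}(\delta)=\rho_\sigma+\sum_{i\in S}(\xi_i-w_i+\eps-\lam^i_1)\delta_i=-\rho_\sigma-\sum_{i\in S}(\lam^i_1-t_i+w_i)\delta_i\le-\rho_\sigma .
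$$
This gives the inequality. For a generator of type $\sigma$, the last sum vanishes and $\delta$ is the minimum point, so equality holds. Conversely, equality forces $\delta$ to be the minimum point. The pair is then a generator of a type $(S,s')$ with the same $\delta$ and with $s'\equiv w\equiv s$ modulo $\ZZ^n$. Therefore $s'=s$.
\end{proof}

\subsection{Flags in lattice GVAs}

\begin{theorem}\label{thmflag}
Let $G$ be rational and positive definite. Then $V$ has a free flag with one factor $\M(s)$ for each generator of each type $(S,s)\in\Sigma$. In particular, the factors belong to a list of at most $[\Gamma:\ZZ^n]\det(A+I)$ modules.
\end{theorem}

\begin{proof}
The set $\Sigma$ is finite, and only finitely many $u(w,\lam)$ have degree below a given bound. By Lemma~\ref{lemheight}(c), only finitely many boxes have height below a given bound. Enumerate the boxes as $\cB_1,\cB_2,\dots$ with non-decreasing heights. By Lemma~\ref{lemheight}(b), each $\cB_1\cup\dots\cup\cB_j$ is a lower set. Let $V_j$ be its span. By Theorem~\ref{thmbox}, the box $\cB(w,\kappa,s-w)$ contributes the factor $\M(s)$. The bound is \eqref{count}.
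\end{proof}

Every box lies over a single coset of $L$, so the flag restricts to each summand $V_{w+L}$.

\subsection{The action of the dual algebra}
The algebra $F(G^{-1})$, with generators $x_j$, acts on $V$ via $x_j\mapsto\ket{\varpi_j}$. Sections~\ref{secfree} and \ref{secmod} apply to it, and we mark the resulting objects by $\circ$. Since $(\beta_i,\varpi_j)=e_i\cdot e_j$, the modes of $x_j$ anticommute with those of $b_j$ and commute with those of $b_i$ for $i\ne j$.

The {\em restricted dual} $M^\vee$ of a bigraded $F(G^{-1})$-module is its graded dual, on which $x_j(z)$ acts as the transpose of $z^{-(\varpi_j,\varpi_j)}x_j(1/z)$. This is the action of \cite[Section 6.3]{K24} up to a constant factor on each $x_j$.

Consider the non-degenerate bilinear form on $V$ for which $\ket w$ pairs with $\ket{-w}$ to $1$ and the adjoint of $\beta(l)$ is $-\beta(-l)$. By the formula for $Y$, the adjoint of $x_j(z)$ is $z^{-(\varpi_j,\varpi_j)}x_j(1/z)$. So the form identifies $V_{t+\ZZ^n}$ with $(V_{-t+\ZZ^n})^\vee$.

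For $\sigma\in\Sigma$, let $X_\sigma$ be the span of the $u(w,\lam)$ satisfying the hypothesis of Lemma~\ref{lemheight}(c). Let $X'_\sigma$ be the span of those among them which are not generators of type $\sigma$.

\begin{lemma}\label{lemdual}
The spaces $X'_\sigma\subset X_\sigma$ are $F(G^{-1})$-submodules of $V$, and
$$
X_\sigma/X'_\sigma\simeq\M^\circ(e_S-G^{-1}t)^\vee .
$$
\end{lemma}

\begin{proof}
For $i\in[n]$ and $a\in\ZZ$, let $r$ range over $\ZZ^n$ and put
$$
J_i(a)=\mathrm{span}\{u(t-r,\lam)\mid\lam^i_1>r_i-a\},\qquad
J^\circ_i(a)=\mathrm{span}\{u^\circ(r-t,\mu)\mid\ell(\mu^i)\le r_i-a\}.
$$
We claim that these subspaces of $V_{t+\ZZ^n}$ and $V_{-t+\ZZ^n}$ are the annihilators of each other. Commuting the exponentials gives
$$
\Bigl\langle\prod_bh_{i_b}(z_b)\ket w,\ \prod_ch^\circ_{j_c}(z'_c)\ket{-w}\Bigr\rangle=\prod_{b,c:\ i_b=j_c}(1-z_bz'_c).
$$
The degree in a variable $z_b$ with $i_b=i$ is the number of $c$ with $j_c=i$. Therefore $\langle u(w,\lam),u^\circ(-w,\mu)\rangle=0$ if $\lam^i_1>\ell(\mu^i)$, and the two subspaces are orthogonal. Conjugating the $i$-th partition shows that their dimensions are complementary in each bidegree. This proves the claim.

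The space $J_i^\circ(a)$ is spanned by a lower set for $\preceq^\circ$. By Theorem~\ref{thmbox}(a) it is an $F(G^{-1})$-submodule, and hence so is $J_i(a)$. Inside $V_{t+\ZZ^n}$ we have, by \eqref{generator},
$$
X_\sigma=\bigcap_{i\in S}J_i(1),\qquad X'_\sigma=X_\sigma\cap\sum_{i\in[n]}J_i(0).
$$
So these are submodules, with annihilators
$$
X_\sigma^\perp=\sum_{i\in S}J_i^\circ(1),\qquad (X'_\sigma)^\perp=X_\sigma^\perp+\bigcap_{i\in[n]}J_i^\circ(0).
$$
Both annihilators are spanned by lower sets. Their difference consists of the pairs $(r-t,\mu)$ with $\ell(\mu^i)\le r_i$ for all $i$ and with equality for $i\in S$. This is the box $\cB^\circ(-t,\emptyset,e_S)$. The pairings of the charge $-t$ with the $\varpi_j$ form the vector $-G^{-1}t$. Theorem~\ref{thmbox}(b) now gives $(X'_\sigma)^\perp/X_\sigma^\perp\simeq\M^\circ(e_S-G^{-1}t)$, and the lemma follows by duality.
\end{proof}

Let $V_{\le d}$ and $V_{<d}$ be the spans of the basis vectors of height $\le d$ and $<d$. Put $\gr V=\bigoplus_{d\in\RR}V_{\le d}/V_{<d}$. The grading $\deg$ differs from the conformal weight by an affine function of the charge, so each mode of $x_j$ is homogeneous for it.

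\begin{theorem}\label{thmbimod}
Let $G$ be rational and positive definite. Each $V_{\le d}$ is an $F(G)$-submodule, and a mode of $x_j$ of degree $d'$ maps $V_{\le d}$ into $V_{\le d+d'}$. There is an isomorphism
$$
\gr V\simeq\bigoplus_{(S,s)\in\Sigma}\M^\circ(e_S-G^{-1}t)^\vee\otimes\M(s)
$$
compatible with both algebras. On the right, $b_i$ acts on the second factor, and $x_j$ acts on $\varphi\otimes v$, for $v$ of charge $r$, as $(-1)^{r_j}x_j\varphi\otimes v$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemheight}(b), the union of $\{\Phi<d\}$ with any collection of boxes of height $d$ is a lower set. By Theorem~\ref{thmbox}, the quotient $V_{\le d}/V_{<d}$ is therefore a direct sum of free representations, one for each generator of height $d$.

The generators of type $\sigma$ give a basis of $X_\sigma/X'_\sigma$. We thus obtain an isomorphism of $F(G)$-modules
$$
\Psi:\bigoplus_\sigma(X_\sigma/X'_\sigma)\otimes\M(s)\ra\gr V,\qquad[u]\otimes av_s\mapsto[au],
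$$
where $u$ is a generator of type $\sigma$ and $a$ is a monomial in the modes of the $b_i$. By induction on the height, $V_{\le d}$ is generated over $F(G)$ by the generators of height at most $d$.

Let $x$ be a mode of $x_j$ of degree $d'$, and let $u$ be a generator of type $\sigma$ and height $d$. By Lemma~\ref{lemdual}, $xu$ lies in $X_\sigma$, and it has degree $d+\rho_\sigma+d'$. Expand it in the basis. By Lemma~\ref{lemheight}(c), the generators of type $\sigma$ that occur have height $d+d'$, and all other terms have smaller height.

Since $x$ commutes with the modes of the $b_i$ up to sign, it maps $V_{\le d}$ into $V_{\le d+d'}$ and $V_{<d}$ into $V_{<d+d'}$. For the same reason,
$$
x\Psi([u]\otimes v)=(-1)^{r_j}\Psi(x[u]\otimes v)
$$
for $v$ of charge $r$. Lemma~\ref{lemdual} completes the proof.
\end{proof}

\subsection{Character identity}
Put $z^*=(z^{-G^{-1}e_j})_j$.

\begin{corollary}\label{corchar}
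For every positive definite rational $G$, we have
$$
\frac1{(q)_\infty^n}\sum_{w\in\Gamma}z^{G^{-1}w}q^{\|w\|^2/2}
=\sum_{(S,s)\in\Sigma}z^{G^{-1}t}q^{\|t\|^2/2}\,F_{G^{-1}}(z^*q^{e_S-G^{-1}t},q)\,F_G(zq^s,q).
$$
\end{corollary}

\begin{proof}
Take characters in Theorem~\ref{thmflag}. By \eqref{generator}, the generators of type $\sigma$ and charge $t-d$, where $d\in\NN^n$, contribute $z^{G^{-1}(t-d)}q^{\|t-d\|^2/2+e_S\cdot d}/\prod_i(q)_{d_i}$. Now sum over $d$.
\end{proof}

For example, take $\eps=1$ and let $\xi$ have small negative entries. For $G=(p)$, the sectors are $(\emptyset,0)$ and $(\{1\},s)$ with $1\le s\le p-1$. We recover the flags of \cite[Section 12]{K24} and the formulas of \cite{BFL,Ke}.

For the Cartan matrix of type $A_2$, the sectors are $(\emptyset,0)$, $(\{1\},e_1)$ and $(\{2\},e_2)$. So every level one standard module of $\widehat{\mathfrak{sl}}_3$ is filtered by the three level one principal subspaces.

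\subsection{Necessity of the hypothesis}\label{subsecconv}
We now let $G$ be any invertible rational symmetric matrix.

\begin{theorem}\label{thmconverse}
A free flag in $V$ has at least $[L+L^\circ:L]$ non-isomorphic factors. If it has only finitely many, then $G$ is positive definite.
\end{theorem}

If $G-I$ is positive semidefinite, we may take $\eps=1$. Then \eqref{count} gives $|\Sigma|=[L+L^\circ:L]$, so the flag of Theorem~\ref{thmflag} attains this bound.

\begin{proof}
Call $|\lam|$ the {\em level} of $u(w,\lam)$. Let the $j$-th factor be $\M(s_j)$, and let its generating vector $v$ have charge $w_j$ and level $l_j$. Put $c_j=s_j-w_j$. Then $P_{r,\nu}(v)$ has charge $w_j+Gr$ and level $l_j+c_j\cdot r+|\nu|$. Levels lie in $\NN$, so $c_j\in\NN^n$. Let $T_j$ be the set of indices at which $c_j$ vanishes. The level zero space of each charge is one-dimensional, and hence
\begin{equation}\label{stanley}
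\Gamma=\bigsqcup_{j:\ l_j=0}\bigl(w_j+G\NN^{T_j}\bigr).
\end{equation}

The piece containing $w$ is indexed by the least $j$ with $\ket w\in V_j$. This index does not increase from $w$ to $w+Ge_i$, because $\ket{w+Ge_i}$ is obtained from $\ket w$ by a mode of $b_i$. So for any $w$ and any $Z\subset[n]$, a single piece contains $w+NGe_Z$ for all large $N$.

For $Z=[n]$, this piece has $c_j=0$, and so $s_j=w_j\in w+L$. Thus the $s_j$ meet every coset of $L$ in $\Gamma$, which proves the first claim.

Suppose that the $s_j$ take finitely many values. Keep the pieces of \eqref{stanley} contained in $L$, and apply $H=G^{-1}$. We obtain a partition of $\ZZ^n$ into sets $k_j+\NN^{T_j}$ for which $k_j+Hc_j=Hs_j$ is bounded. By Lemma~\ref{lemlcp} in the appendix, $H$ is positive semidefinite. Since it is invertible, $G$ is positive definite.
\end{proof}

\section{Durfee systems}\label{secdurfee}

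In this section, $K$ is a symmetric matrix with entries in $\NN$, possibly singular. Following \cite{Bo}, a {\em Durfee system} for $K$ is a finite family of triples $(\bQ,\ba,\bb)$ of vectors in $\NN^n$ such that, for all $M\in\NN^n$,
\begin{equation}\label{durfee}
\prod_i\frac1{(z_iq)_{M_i}}=\sum_{(\bQ,\ba,\bb)}\ \sum_{r\in\NN^n}z^{r+\ba}q^{(r+\ba)\cdot(d+\bb)}\prod_i\frac1{(z_iq)_{d_i}}\qbinom{M_i+r_i-d_i-\bb_i}{r_i}_q ,
\end{equation}
where $d=Kr+\bQ$. The number of triples is its {\em length}.

We read $\qbinom Nr_q$ as $(q^{N-r+1})_r/(q)_r$ for all $N\in\ZZ$. In \cite{Bo} it is set to zero for $N<0$. With that reading, \eqref{durfee} already fails for the system given there for $K=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, as the coefficient of $z_1$ at $M=(1,0)$ shows. The two readings agree in each coefficient once $M$ is large, and our necessary conditions use only large $M$.

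\begin{theorem}\label{thmdurfee}
\leavevmode
\begin{enumerate}
\item[(a)] The matrix $K$ has a Durfee system if and only if it is positive semidefinite. The least length then lies between $\max_S\det K_S$ and $\det(K+I)=\sum_S\det K_S$.
\item[(b)] A Durfee system has length $\det K$ if and only if $\bb=0$ in all its triples. Such a system exists if and only if $K-I$ is positive semidefinite.
\end{enumerate}
\end{theorem}

For example, the $3\times3$ matrix with zeros on the diagonal and ones elsewhere has determinant $2$ and no Durfee system.

The necessary conditions come from the following identity. The determinant in it is the Jacobian of Good's inversion formula \cite{G}, but we give a direct proof.

\begin{lemma}\label{lemjac}
For every Durfee system, we have an identity of polynomials
$$
\sum_{(\bQ,\ba,\bb)}\prod_iu_i^{\ba_i}(1-u_i)^{\bb_i}=\det\bigl(I+\diag(u)(K-I)\bigr).
$$
\end{lemma}

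\begin{proof}
Let $M\to\infty$ in \eqref{durfee} and multiply by $\prod_i(z_iq)_\infty$. We get
$$
1=\sum_{(\bQ,\ba,\bb)}\sum_rz^{r+\ba}q^{(r+\ba)\cdot(d+\bb)}\prod_i\frac{(z_iq^{d_i+1})_\infty}{(q)_{r_i}}.
$$
Expand $(z_iq^{d_i+1})_\infty=\sum_{l_i}(-z_i)^{l_i}q^{l_i(l_i+1)/2+l_id_i}/(q)_{l_i}$. Fix $p\in\NN^n$ and put $w=Kp$. For $r+l+\ba=p$, the symmetry of $K$ gives
$$
(r+\ba)\cdot(d+\bb)+l\cdot d=p\cdot\bQ+\ba\cdot\bb+r\cdot(w+\bb).
$$
By the $q$-binomial theorem, the coefficient of $z^p$ is therefore
$$
\sum_{(\bQ,\ba,\bb):\ \ba\le p}q^{p\cdot\bQ+\ba\cdot\bb}\prod_i\prod_{j=1}^{p_i-\ba_i}\frac{q^{w_i+\bb_i}-q^j}{1-q^j}.
$$
As $q\to1$, the inner product tends to the coefficient of $u_i^{p_i-\ba_i}$ in $(1-u_i)^{w_i+\bb_i-1}$. So the left-hand side $\Delta(u)$ of the lemma satisfies
\begin{equation}\label{good}
[u^p]\ \Delta(u)\prod_i(1-u_i)^{(Kp)_i-1}=\begin{cases}1&(p=0),\\0&(p\ne0).\end{cases}
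\end{equation}
These equations determine the coefficients of $\Delta$ recursively. It remains to check that the determinant satisfies them.

Its $i$-th row involves only $u_i$, so coefficients can be extracted row by row. The left-hand side of \eqref{good} becomes $\det(\diag(\alpha)+\diag(\alpha')K)$, where
$$
\alpha_i=[u_i^{p_i}](1-u_i)^{w_i},\qquad\alpha'_i=[u_i^{p_i}]\,u_i(1-u_i)^{w_i-1}.
$$
For $p=0$ the matrix is $I$. Applying $u_i\partial_{u_i}$ to $(1-u_i)^{w_i}$ gives $p_i\alpha_i+w_i\alpha'_i=0$. So the matrix kills $p$, and it is singular for $p\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdurfee}]
Suppose that a Durfee system exists, and put $u=e_S$ in Lemma~\ref{lemjac}. We find that $\det K_S$ is the number of triples with $\ba$ supported in $S$ and $\bb$ supported outside $S$. So all principal minors are non-negative and at most the length. In particular, $K$ is positive semidefinite.

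Taking $S=[n]$, we see that the length is $\det K$ exactly when all $\bb$ vanish. In that case Lemma~\ref{lemjac} reads $\sum u^\ba=\sum_S\det(K-I)_S\,u^{e_S}$, so $K-I$ is positive semidefinite.

Conversely, suppose that $A=K-\eps I$ is positive semidefinite, with $\eps\in\{0,1\}$. Apply Section~\ref{secdis} with $G=K$ and a generic $\xi$ with positive entries. The entries of $A$ are non-negative, so \eqref{sector} gives $s_i\ge1$ for all $i$. We claim that the triples
$$
(\bQ,\ba,\bb)=\bigl(t,\ e_S,\ (1-\eps)e_{[n]\setminus S}\bigr)\qquad((S,s)\in\Sigma)
$$
form a Durfee system. By \eqref{count}, its length is $\det(K+I)$ for $\eps=0$ and $\det K$ for $\eps=1$. So the claim completes the proof.

Since $f_{0,\lam}(y)\ge\xi\cdot y-|\lam|$, Proposition~\ref{propdis} applies to every pair $(0,\lam)$. Consider those with position $(\sigma,r)$, and put $c=Kr+s=d+\bb$. By \eqref{position}, $\lam^i$ consists of
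\begin{itemize}
\item $r_i$ parts that are at least $c_i$,
\item then $\ba_i$ parts equal to $c_i$,
\item then an arbitrary partition with parts at most $d_i$.
\end{itemize}
As $c_i\ge1$, the first $r_i+\ba_i$ parts are non-zero. Give $\lam$ the weight $q^{|\lam|}\prod_iz_i^{\ell(\lam^i)}$, and impose $\lam^i_1\le M_i$ for all $i$. If $M_i\ge c_i$ for all $i$, the resulting generating function is exactly the term of \eqref{durfee} indexed by $\sigma$ and $r$.

Only finitely many pairs $(\sigma,r)$ contribute to a given power of $z$. So the coefficients of that power in \eqref{durfee} agree for all large $M$. Both are polynomials in $q^{M_1},\dots,q^{M_n}$ over $\QQ(q)$, and hence they agree for all $M$.
\end{proof}

\appendix

\section{Proofs}

In this appendix, we prove the lemma used for Theorem~\ref{thmconverse}.

\begin{lemma}\label{lemlcp}
Let $H$ be a real symmetric matrix. Suppose that $\ZZ^n$ is partitioned into pieces $k_j+\NN^{T_j}$ with the following properties.
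\begin{enumerate}
\item[(i)] There are vectors $c_j\in\RR^n_{\ge0}$, vanishing exactly on $T_j$, such that $k_j+Hc_j$ is bounded.
\item[(ii)] For all $k\in\ZZ^n$ and $Z\subset[n]$, some piece contains $k+Ne_Z$ for all large $N$.
\end{enumerate}
Then $H$ is positive semidefinite.
\end{lemma}

\begin{proof}
The piece in (ii) has $Z\subset T_j$, so its vector $c_j$ vanishes on $Z$.

{\em Step 1.} We show that $y\cdot Hy>0$ for every non-zero $y\in\RR^n_{\ge0}$. Let $y$ minimize $y\cdot Hy$ on the standard simplex, with minimum $\mu$ and support $J$. Then $(Hy)_l=\mu$ for $l\in J$.

Apply (ii) to $k=-Re_J$ and $Z=[n]\setminus J$, with $R$ large. The resulting vector $c=c_j$ is supported in $J$. For $l\in J$ we have $(k_j)_l\le-R$, so $(Hc)_l>0$ by (i). Thus $0<y\cdot Hc=\mu\sum_lc_l$, and $\mu>0$.

{\em Step 2.} Suppose that $H$ is not positive semidefinite. Choose a minimal $J$ for which $H_J$ is not, and a non-zero $v\in\RR^J$ with $H_Jv=-\alpha v$ and $\alpha>0$. By minimality, $v$ has no zero entry in $J$. By Step 1, it has entries of both signs. Write $v=v^+-v^-$, where $v^\pm\ge0$ have disjoint supports $J_\pm$.

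We claim that $H_{J_+}$ is positive definite. Otherwise, take a non-zero $d\in\RR^{J_+}$ with $d\cdot Hd\le0$. By Step 1, $d$ has entries of both signs, and we may assume $d\cdot Hv\le0$. The quadratic form is then negative at $v+xd$ for all $x\ge0$. For some such $x$, a coordinate of $v+xd$ in $J_+$ vanishes, contradicting the minimality of $J$. Similarly, $H_{J_-}$ is positive definite.

{\em Step 3.} Put
$$
p=\alpha v^--H_Jv^+=\alpha v^+-H_Jv^-\in\RR^J,
$$
and choose $i\in J_-$ and $i'\in J_+$. For large $R$, let $k=\lfloor Rp\rfloor\in\ZZ^J$. Apply (ii) to $k$ and $Z=([n]\setminus J)\cup\{i\}$. This gives a piece $k_j+\NN^{T_j}$ whose vector $c=c_j$ is supported in $J\setminus\{i\}$. Let $x$ be the restriction of $k-k_j$ to $J$. Then
$$
x=Rp+H_Jc+O(1),\qquad x_l\ge0\quad(l\in J\setminus\{i\}),\qquad c\cdot x=0 .
$$
Hence $c\cdot Hc=O(R|c|)$, and Step 1 gives $c=O(R)$.

Let $y$ be a limit point of $c/R$ as $R\to\infty$, and put $w=p+H_Jy$. Then $y\ge0$, $y_i=0$, $y\cdot w=0$, and $w_l\ge0$ for $l\ne i$. Since $H_J(y-v^+)=w-\alpha v^-$, we obtain
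$$
(y-v^+)\cdot H(y-v^+)=-\alpha\,y\cdot v^--v^+\cdot w\le0 .
$$
The left-hand side is non-negative, because $y-v^+$ is supported in $J\setminus\{i\}$. So both sides vanish, and $y\cdot v^-=0$. Thus $y$ is supported in $J_+$, and Step 2 gives $y=v^+$. It follows that $c/R\to v^+$ and $x/R\to\alpha v^-$.

For large $R$ we therefore have $c_{i'}>0$ and $x_i>0$. The first inequality says that $i'\notin T_j$. The second, together with $i\in T_j$, shows that the piece contains $k+Ne_{[n]\setminus J}$ for all large $N$.

Replacing $v$ by $-v$ leaves $p$ unchanged and exchanges the roles of $i$ and $i'$. The same argument then gives a piece $k_{j'}+\NN^{T_{j'}}$ with $i'\in T_{j'}$ which also contains $k+Ne_{[n]\setminus J}$ for all large $N$. Two different pieces intersect, which is a contradiction.
\end{proof}

\end{document}
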